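\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,cite,hyperref}
\usepackage[skip=0.2cm, indent=0pt]{parskip}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tb}{\tilde{\beta}}

\begin{document}

\begin{center}
{\Large \textsc{Symmetry Breaking in Cosmological Observatories}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study Euclidean gravity with a positive cosmological constant on manifolds whose boundary is conformal to $S^1\times S^{D-2}$ and has constant mean curvature $K$. In four dimensions and at large enough $K$, the de Sitter horizon is known to dominate this ensemble among saddles that are both static and spherically symmetric. We show that the first restriction can be removed and that the second cannot. For all $D\geq 4$, all $K\geq0$ and all temperatures, a spherically symmetric saddle containing a cosmological horizon must be static, and every non-static spherically symmetric saddle has larger action than a static one. In $D=4$, we then construct a branch of static, non-spherical saddles for each even multipole $l\geq2$. It crosses the pure de Sitter patch at a mean curvature $K_l$, with $K_2\ell=9/\sqrt{26}$ and $K_l\to\infty$. On an interval below each $K_l$, the new saddle has positive specific heat and lower action than pure de Sitter. Hence the pure de Sitter patch fails to minimise the action for boundaries arbitrarily close to the horizon.
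\end{abstract}

\tableofcontents

\section{Introduction}

The Euclidean saddle of de Sitter space is a sphere, which has no boundary on which to fix a temperature \cite{GH}. Following York \cite{York}, one may supply a boundary by hand. With Dirichlet data, the region containing the cosmological horizon then has negative specific heat (see for instance \cite{BJ}). An alternative is to fix the conformal class of the induced metric and the trace $K$ of the extrinsic curvature. Unlike the Dirichlet problem, this one is elliptic \cite{Anderson,Witten}.

Anninos, Galante and Maneerat \cite{AGM} found that these conformal boundary conditions stabilise the de Sitter horizon. In four dimensions, with de Sitter length $\ell$, the pure de Sitter patch has positive specific heat and the lowest action once $K\ell\gtrsim0.256$. Their analysis has been extended to other dimensions and to charged horizons \cite{BSS,GMS}, and the regime $K\ell\to\infty$ has been developed into a description of the stretched horizon \cite{Stretched}. In these works the competing saddles are taken to be static and as symmetric as the boundary data.

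This is a real restriction, because the boundary Weyl factor is dynamical and need not share the symmetries of the data. Less symmetric saddles were raised as an open problem in \cite{AGM}. Abou Hamdan and Maneerat \cite{AHM} have treated the three-dimensional case, where the bulk is locally rigid. Their inhomogeneous saddles are subdominant for $\Lambda\geq0$, but can dominate for $\Lambda<0$. Here we address the problem for $\Lambda>0$ in $D\geq4$, where the bulk geometry responds to the boundary.

\subsubsection*{Organisation and summary of main results}

Section \ref{sec:frame} fixes conventions. A saddle always means a smooth, compact, Riemannian solution, and saddles are ranked by their action, as in \cite{AGM}.

\textbf{Dropping staticity.} In section \ref{sec:time} we take $D\geq4$, $K\geq0$ and any conformal temperature, and we allow arbitrary time dependence within spherical symmetry. We prove that:
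\begin{itemize}
\item Every saddle that contains a cosmological horizon is static.
\item Non-static saddles exist, but each has strictly larger action than some static saddle with the same boundary data.
\end{itemize}
For $K\geq0$, the static phase diagram therefore gives the dominant saddle of the whole spherically symmetric sector. In particular, the threshold $K\ell\approx0.256$ found in \cite{AGM} holds without assuming staticity.

\textbf{Dropping spherical symmetry.} In section \ref{sec:space} we take $D=4$ and tune the temperature to that of pure de Sitter. We prove that:
\begin{itemize}
\item For each $l\geq2$, the pure de Sitter patch has a static scalar zero mode at exactly one value $K_l$. These values increase to infinity, starting from $K_2\ell=9/\sqrt{26}\approx1.77$.
\item For even $l$, the zero mode extends to a branch of exact static, axisymmetric, non-spherical saddles on both sides of $K_l$. Their action obeys
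\begin{equation}\label{main}
I_E-I_E^{(\text{dS})}=\gamma_l\,(K-K_l)^3+\mathcal{O}\big((K-K_l)^4\big)\,,\qquad \gamma_l>0\,,
\end{equation}
and their specific heat is positive near $K_l$.
\end{itemize}
Thus there is no value of $K$ beyond which the pure de Sitter patch always has the least action among all saddles.

Two computations are deferred to the appendices.

\section{General framework}\label{sec:frame}

We set $\ell=1$ and write $n=D-2$, $d=D-1$, so that $\Lambda=nd/2$. The action is
\begin{equation}\label{action}
I_E=-\frac{1}{16\pi G_N}\int_{\mathcal M}(R-2\Lambda)-\frac{1}{8\pi G_N\,d}\int_\Gamma K\,,
\end{equation}
and on $\Gamma=\partial\mathcal M$ we require
\begin{equation}\label{data}
ds^2|_\Gamma=e^{2\omega}\left(du^2+d\Omega_n^2\right)\,,\qquad u\sim u+\tb\,,\qquad K=\text{constant}\,.
\end{equation}
The function $\omega$ is free. The specific heat of a family of saddles is $C_K=-\tb^2\partial_{\tb}^2I_E$ at fixed $K$.

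The static, spherically symmetric saddles \cite{AGM,BSS} are regions of
\begin{equation}\label{SdS}
ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega_n^2\,,\qquad f=1-\frac{\mu}{r^{n-1}}-r^2\,,
\end{equation}
bounded by a surface of constant $r$. A pole patch has $\mu=0$ and contains $r=0$. A black hole patch contains the horizon $r_b$, which exists for $\mu>0$. A cosmic patch contains the cosmological horizon $r_c$. The last two families join at the Nariai patch. We denote the surface gravities by $\kappa_{b,c}=|f'(r_{b,c})|/2$ and the corresponding periods of $\tau$ by $\beta_{b,c}=2\pi/\kappa_{b,c}$.

The pure de Sitter patch is the cosmic patch with $\mu=0$. In $D=4$, with the boundary at radius $r$, it has \cite{AGM}
\begin{equation}\label{pure}
\tb=\frac{2\pi\sqrt{1-r^2}}{r}\,,\qquad K=\frac{3r^2-2}{r\sqrt{1-r^2}}\,,\qquad C_K=\frac{2\pi r(2-r^2)}{G_N(4r-2r^3-1)}\,.
\end{equation}

\section{Non-static saddles}\label{sec:time}

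In this section $n\geq2$ and $k\equiv K/d\geq0$. By a spherically symmetric saddle we mean a warped product $g_\Sigma+r^2d\Omega_n^2$ over a compact connected surface $\Sigma$. The boundary of $\Sigma$ consists of one circle, also called $\Gamma$, and possibly some pole circles on which the sphere shrinks smoothly. We assume nothing about the topology of $\Sigma$, and we do not require it to embed in \eqref{SdS}.

If $r$ is constant on $\Sigma$, then $\Sigma$ is a round spherical cap and we have the Nariai patch. Otherwise, by Birkhoff's theorem, the metric is locally \eqref{SdS}, with $|\nabla r|^2=f$ and $\nabla\nabla r=\frac12f'g_\Sigma$. The critical points of $r$ are then non-degenerate maxima at $r_c$ or minima at $r_b$.

\subsection{The boundary as an oscillator}

Let $s$ be arclength along $\Gamma$, let a dot denote $d/ds$, and let $P$ be the outward normal derivative of $r$. If $k_g$ is the geodesic curvature of $\Gamma$ in $\Sigma$, then
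\[
\dot r^2+P^2=f\,,\qquad \dot P=k_g\dot r\,,\qquad \ddot r=\tfrac12f'-k_gP\,,\qquad K=k_g+nP/r\,.
\]
These equations have the first integral familiar from the Lorentzian problem \cite{LSW,Stretched},
\begin{equation}\label{U}
P=kr+\frac{C}{r^n}\,,\qquad \dot r^2=U\equiv f-P^2=1-\frac{m}{r^{n-1}}-ar^2-\frac{C^2}{r^{2n}}\,,\qquad \ddot r=\tfrac12U'\,.
\end{equation}
Here $C$ is a constant, $m=\mu+2kC$ and $a=1+k^2$. In terms of $z\equiv r^d$,
\begin{equation}\label{concave}
r^{n-1}U=z^{(n-1)/d}-m-az-C^2/z
\end{equation}
has negative second derivative. So any function of the form $U$ has at most two positive roots, counted with multiplicity.

A static boundary sits at a double root. A non-static boundary oscillates an integer number $N\geq1$ of times between simple roots $r_-<r_+$, and $U<0$ outside $[r_-,r_+]$. In one oscillation, $u$ and $\tau$ advance by
\begin{equation}\label{periods}
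T=2\int_{r_-}^{r_+}\frac{dr}{r\sqrt U}\,,\qquad \Theta=2\int_{r_-}^{r_+}\frac{P\,dr}{f\sqrt U}\,,
\end{equation}
respectively. Thus $\tb=NT$.

\subsection{Closing up the boundary}\label{sec:close}

Since $k\geq0$, the function $r^nP=kz+C$ is non-decreasing. This leaves three cases.

\textbf{Case 1: $P<0$ on $\Gamma$.} The upward gradient flow of $r$ enters $\Sigma$ along $\Gamma$. The basins of the maxima are open and cover $\Sigma$ apart from isolated minima, so by connectedness there is exactly one maximum. The downward flow lines leaving it form a circle. Each ends on $\Gamma$, or else on a minimum or pole, and both conditions are open. Hence all of them end on $\Gamma$. So $\Sigma$ is a disc around a cosmological horizon, $\Gamma$ is a graph over the $\tau$-circle, and
\begin{equation}\label{c1}
N|\Theta|=\beta_c\,.
\end{equation}

\textbf{Case 2: $P>0$ on $\Gamma$.} The same argument applies with the flow reversed. Either $\mu=0$ and $\Sigma$ is an annulus ending on a pole, or $\mu>0$ and $\Sigma$ is a disc around a black hole horizon, with
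\begin{equation}\label{c2}
N\Theta=\beta_b\,.
\end{equation}

\textbf{Case 3: $P(r_-)\leq0\leq P(r_+)$.} Take an arc of $\Gamma$ running from $r_-$ to $r_+$. The level curve of $r$ that starts on this arc ends on another such arc. Its extent $\mathsf w(r)$ in $\tau$ obeys $\mathsf w'=-2P/(f\sqrt U)$.

If $P(r_+)>0$, the top of the arc is a strict local maximum of $r$ on $\Sigma$ with $f>0$, and $\mathsf w(r_+)=0$. If $P(r_+)=0$, the top of the arc is a cosmological horizon. The nearby level curves approach half circles, and $\mathsf w(r_+)=\beta_c/2$. Likewise $\mathsf w(r_-)$ is $0$ if $P(r_-)<0$, and is $\beta_b/2$ if $P(r_-)=0$. In all cases
\begin{equation}\label{c3}
\Theta=\mathsf w(r_-)-\mathsf w(r_+)\,.
\end{equation}

\subsection{Cosmic patches are static}

We now show that these closure conditions can hold only in case 2 with $C>0$. Define $y=P/\sqrt f$, $Y=|y|$ and $dr_*=dr/f$, so that
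\begin{equation}\label{Theta}
\Theta=2\int\frac{y\,dr_*}{\sqrt{1-y^2}}\,.
\end{equation}
The radii at which $|y|$ takes a given value $Y$ are roots of $U_Y\equiv f-P^2/Y^2$. This function again has the form \eqref{U}, so there are at most two such radii, $r_\pm(Y)$. At these radii $|dy/dr_*|=Y|U_Y'|/2$.

\textbf{A slope inequality.} Any function of the form $U$ with roots $r_-<r_+$ satisfies
\begin{equation}\label{slope}
U'(r_-)>|U'(r_+)|\,.
\end{equation}
To see this, write $U=U_1+C^2U_2$, where
\[
U_1=1-\frac{m_1}{r^{n-1}}-a_1r^2\,,\qquad U_2=\frac{(z-z_-)(z_+-z)}{z_-z_+\,r^{2n}}
\]
both vanish at $r_\pm$. The line $m_1+a_1z$ is a chord of the concave function $z^{(n-1)/d}$, so $m_1>0$ and $U_1'''>0$. Thus $U_1'$ is convex with zero integral over $[r_-,r_+]$, which gives $U_1'(r_-)+U_1'(r_+)>0$. The same inequality holds for $U_2$, because $|U_2'(r_\pm)|\propto r_\pm^{-n}$. This proves \eqref{slope}.

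If $P(r_-)<0<P(r_+)$, then $y$ increases from $-1$ to $1$. Pairing the points with equal $Y$ gives
\begin{equation}
\Theta=4\int_0^1\left(\frac1{|U_Y'(r_+(Y))|}-\frac1{U_Y'(r_-(Y))}\right)\frac{dY}{\sqrt{1-Y^2}}>0\,,
\end{equation}
whereas \eqref{c3} requires $\Theta=0$. If $P\equiv0$, then \eqref{c3} requires $\beta_b=\beta_c$, which contradicts \eqref{slope} for $U=f$.

\textbf{A comparison estimate.} In the remaining cases $P$ has one sign on $(r_-,r_+)$. Then $Y$ has two monotonic branches, each joining its minimum $Y_0$ to $1$. If $P$ vanishes at an endpoint, there is a single branch, with $Y_0=0$. Differentiating $y$ twice gives
\begin{equation}\label{Q}
\frac{d^2Y}{dr_*^2}=QY\,,\qquad Q=H+\frac{f^2P''}{P}\,,\qquad H=\tfrac14f'^2-\tfrac12ff''\,.
\end{equation}
Along a branch we therefore have $(dY/dr_*)^2=\int_{Y_0^2}^{Y^2}Q\,d(Y^2)$. Moreover,
\begin{equation}\label{abel}
\int_{Y_0}^1\frac{Y\,dY}{\sqrt{(1-Y^2)(Y^2-Y_0^2)}}=\frac\pi2\,.
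\end{equation}
So a branch contributes less than $\pi/\kappa$ to $|\Theta|$ if $Q>\kappa^2$ along it, and more than $\pi/\kappa$ if $Q<\kappa^2$.

Note that $H'=-\frac12ff'''$ and $f'''=(n-1)nd\,\mu/r^{n+2}$. For $\mu>0$, the function $H$ thus decreases from $\kappa_b^2$ to $\kappa_c^2$ between the horizons.

\emph{Suppose $P>0$ and $C\leq0$.} Section \ref{sec:close} gives $\mu\geq0$. We cannot have $\mu=0$: for $C=0$ the function $U$ would have only one root, and for $C<0$ it would be positive at the zero of $P$, which lies at or below $r_-$. So $\mu>0$, and $P''\leq0$ gives $Q\leq H<\kappa_b^2$. Each branch contributes more than $\beta_b/2$. This contradicts \eqref{c2}, or \eqref{c3} if $P(r_-)=0$.

\emph{Suppose $P<0$.} Now $C<0$ and $P''/P\geq nd/r^2$. For $\mu>0$ we have $Q>H>\kappa_c^2$. For $\mu\leq0$ we use
\[
\left(H+\frac{nd\,f^2}{r^2}\right)'=\frac{nd\,f}{r^3}\left(\frac{(3n+1)\mu}{2r^{n-1}}-2-2r^2\right)<0\,,
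\]
which again gives $Q>\kappa_c^2$. Each branch contributes less than $\beta_c/2$. This contradicts \eqref{c3} if $P(r_+)=0$, so case 3 is excluded entirely. In case 1 it gives $|\Theta|<\beta_c$, which excludes $N=1$.

\textbf{Several oscillations.} To exclude $N\geq2$ in case 1 we need a lower bound on $|\Theta|$. Let
\[
\Phi(z)=r^{2n}f=z^{2n/d}-\mu z-z^2\,,\qquad d\hat r=\frac{dz}{\Phi}\,,\qquad\text{so that}\qquad y=\frac{kz+C}{\sqrt\Phi}\,,\quad \frac{dr_*}{d\hat r}=\frac{r^n}{d}\,.
\]
Since $1<2n/d<2$, we have $\Phi_{zzz}<0$. The numerator of $y$ is now linear, so the computation behind \eqref{Q} gives $d^2Y/d\hat r^2=\hat QY$ with $\hat Q=\frac14\Phi_z^2-\frac12\Phi\Phi_{zz}$. This function increases with $z$, so $\hat Q<\hat Q(z_c)=(r_c^n\kappa_c/d)^2$. Hence
\begin{equation}\label{lower}
|\Theta|>\frac{2}{\kappa_c}\int_{Y_0}^1\frac{r_+(Y)^n+r_-(Y)^n}{r_c^n}\,\frac{Y\,dY}{\sqrt{(1-Y^2)(Y^2-Y_0^2)}}\,.
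\end{equation}

We claim that $z_+(Y)+z_-(Y)\geq z_c$. This is clear if $z_-(Y)\geq z_c/2$, so suppose that $z_-(Y)<z_c/2$. The function $\Phi(z_c-z)-\Phi(z)$ is concave on $[0,z_c/2]$ and vanishes at both ends, so it is positive in between. Also $P$ has no zero in $(r_+,r_c)$, since $U$ would be positive there. Thus $|kz+C|$ is non-increasing up to $z_c$. It follows that $|y|<Y$ at the point $z_c-z_-(Y)$, which must therefore lie below $z_+(Y)$. This proves the claim.

As $z^{n/d}$ is subadditive, the first fraction in the integrand of \eqref{lower} is at least one. Using \eqref{abel}, we conclude that
\begin{equation}\label{window}
\tfrac12\beta_c<|\Theta|<\beta_c\,.
\end{equation}
No integer $N$ satisfies \eqref{c1}. \emph{A spherically symmetric saddle with $K\geq0$ that contains a cosmological horizon is therefore static.} For $\mu=K=0$, bounds of the type \eqref{window} go back to Otsuki's work on minimal hypersurfaces of the sphere \cite{Otsuki}.

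\subsection{Undulating boundaries are subdominant}

Only case 2 with $\mu\geq0$ and $C>0$ remains. Such saddles do exist. For $\mu=0$ the period of $\tau$ is free, so every orbit with $C>0$ gives a saddle at $\tb=NT$.

\textbf{On-shell action.} Set $r_b=0$ for a pole patch. With $\Omega_n$ the volume of the unit sphere, \eqref{action} evaluates to
\[
I_E=-\frac{\Omega_n}{8\pi G_N}\oint_\Gamma\left[k\,r^n\,ds+(z-z_b)\,d\tau\right]\,,\qquad d\tau=\frac{P\,ds}{f}\,.
\]
Write $P=\sqrt f\cos\alpha$ and $\dot r=\sqrt f\sin\alpha$ with $|\alpha|<\pi/2$. Then $d\alpha=\frac12f'd\tau-P'ds$, or
\[
r^n\,d\alpha=\left(\tfrac{n-1}{2}\mu-z\right)d\tau-k\,r^n\,ds+nC\,du\,.
\]
We integrate this around $\Gamma$, and use \eqref{c2} together with $\frac{n-1}2\mu-z_b=r_b^n\kappa_b$. Both terms on the left of the last relation vanish for a pole patch. The result is
\begin{equation}\label{onshell}
I_E=-S-c\,\big(\tb\,C+NJ\big)\,,\qquad J=2\int_{r_-}^{r_+}r^{n-1}\arccos y\;dr\,,
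\end{equation}
where $S=\Omega_nr_b^n/4G_N$ and $c=n\Omega_n/8\pi G_N$. Static patches obey the same formula with $J=0$ and $S$ the entropy of their horizon.

Now raise $C$ at fixed $\mu$ and $k$. The orbit shrinks to a point at some $C_s>C$, where $J=0$. Along the way $\partial_CJ=-T$. In appendix \ref{app:period} we prove that
\begin{equation}\label{mono}
\partial_CT<0\qquad\text{for}\qquad\mu\geq0\,,\quad k\geq0\,,\quad C>0\,.
\end{equation}
Therefore $NJ=N\int_C^{C_s}T\,dC'<\tb\,(C_s-C)$, and
\begin{equation}\label{step}
I_E>-S-c\,\tb\,C_s\,.
\end{equation}
The same link between a monotonic period and the ordering of actions is known for periodic instantons in quantum mechanics \cite{Chudnovsky}.

\textbf{Comparison with the static saddles.} The static configuration at $C_s$ need not be smooth at the given $\tb$, so one more step is required. By \eqref{concave}, the static boundaries at fixed $k$ are labelled by $C$, with
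\[
\mu(C)=\max_{z>0}\left(z^{(n-1)/d}-az-C^2/z\right)-2kC\,,\qquad \mu'(C)=-2P/r\,.
\]
The function $\mu(C)$ is concave, and its largest zero $C_0$ is the pole patch. Lowering $C$ from $C_0$, we pass through the black hole patches, then the Nariai patch at the maximum of $\mu$, and then the cosmic patches.

Let $S(C)$ be the entropy of the horizon $r_h$, and let $\tb_{\rm st}(C)=\beta_h|P|/r$ be the value of $\tb$ at which the patch is smooth. From $f'(r_h)\,dr_h=r_h^{1-n}d\mu$ we find $S'(C)=-c\,\tb_{\rm st}(C)$. Both $S$ and $\tb_{\rm st}$ are continuous through the Nariai patch.

Consider $\mathcal I(C)=-S(C)-c\,\tb\,C$ on $(-\infty,C_0]$. As $C\to-\infty$ we have $S=\mathcal O(|C|^{n/d})$, so $\mathcal I\to+\infty$. The minimum of $\mathcal I$ is thus attained, either at $C_0$ or at a point where $\tb_{\rm st}=\tb$. In both cases it is the action of a smooth static saddle with data $(\tb,K)$. By \eqref{step},
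\begin{equation}
I_E>\mathcal I(C_s)\geq\min\mathcal I\,.
\end{equation}
\emph{For $K\geq0$, every non-static spherically symmetric saddle is dominated by a static one.}

\section{Non-spherical saddles}\label{sec:space}

We now set $D=4$. The strategy is to follow a static zero mode into the non-linear regime, as one does for non-uniform black strings \cite{Gubser}. A rigorous bifurcation of this kind was recently obtained for Poincar\'e--Einstein metrics in \cite{Delay}. On a sphere, even multipoles allow a cubic self-coupling, as is well known in convection \cite{Busse}. Our main task is to show that this coupling never vanishes.

\subsection{Basic setup}

Let $K_g$ be the mean curvature of $\Gamma$ in a metric $g$, and let $K$ be its prescribed value. On metrics with the prescribed conformal class, define
\begin{equation}
\mathcal A[g]=\frac1{2\pi}\left[\int_{\mathcal M}(R-6)+\int_\Gamma\left(2K_g-\tfrac43K\right)\right]\,.
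\end{equation}
Its variation is
\begin{equation}\label{var}
\delta\mathcal A=-\frac1{2\pi}\int_{\mathcal M}\left(G^{\mu\nu}+3g^{\mu\nu}\right)\delta g_{\mu\nu}+\frac2\pi\int_\Gamma(K_g-K)\,\delta\omega\,.
\end{equation}
The critical points of $\mathcal A$ are thus the saddles, and on them $I_E=-\mathcal A/8G_N$.

Let $x=1/r$ and $\Delta=x^2-1$. From now on a prime denotes $d/dx$. We use a static version of the gauge of \cite{AGM},
\begin{equation}\label{ansatz}
ds^2=\varphi^2\left[\Delta\,d\tau^2+\frac{\mathcal N^2dx^2}{\Delta}+\sigma_{AB}\,(d\theta^A+V^Adx)(d\theta^B+V^Bdx)\right]\,,\qquad1\leq x\leq x_0\,.
\end{equation}
Here $\sigma_{AB}$ is the unit round metric, $\tau\sim\tau+2\pi$, and $\mathcal N=1$ at the horizon $x=1$. Every such metric has $\tb=2\pi\sqrt{\Delta(x_0)}$. The pure de Sitter patch is $\varphi=1/x$, $\mathcal N=1$, $V^A=0$, and it has $K=(1-2\Delta)/\sqrt\Delta$ at $x_0$.

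Let $\nabla$ and $\langle\cdot\rangle$ denote the derivative and the integral on the unit sphere. Write $B_{AB}=\nabla_{(A}V_{B)}$, $B=B^A{}_A$ and $\mathsf D=\partial_x-V^A\nabla_A$. The radial ADM decomposition gives
\begin{align}
\mathcal A&=\int_1^{x_0}\langle\mathcal L\rangle\,dx+2\langle\varphi^2\rangle\big|_{x=1}-\tfrac43K\sqrt\Delta\,\langle\varphi^3\rangle\big|_{x=x_0}\,,\label{red}\\
\mathcal L&=\mathcal N\left(2\varphi^2-6\varphi^4+6|\nabla\varphi|^2\right)+4\varphi\,\nabla\varphi\cdot\nabla\mathcal N\nonumber\\
&\quad+\frac1{\mathcal N}\left[\varphi^2\left(\Delta(B^2-B_{AB}B^{AB})-2xB\right)+4\varphi\,(x-\Delta B)\,\mathsf D\varphi+6\Delta(\mathsf D\varphi)^2\right]\,,\nonumber\\
K_g&=\frac{\sqrt\Delta}{\mathcal N\varphi}\left(\frac x\Delta-B+\frac{3\,\mathsf D\varphi}{\varphi}\right)\,.\label{Kg}
\end{align}

We work with metrics invariant under the group $\mathcal G=O(2)\times O(2)\times\mathbb Z_2$. Its factors act on $\tau$, on the azimuthal angle, and by reflection in the equator. Invariant perturbations are static, and they decompose into scalar-type harmonics built from $\mathbb S=P_l(\cos\theta)$ with $l$ even. We write $L=l(l+1)$ and $M=L-2$.

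\subsection{Static zero modes}\label{sec:modes}

Take a static scalar-type perturbation with $l\geq2$ that preserves the conformal class of $\Gamma$. A vector field along $\nabla^A\mathbb S$ removes its trace-free angular part. A vector field $\Delta\,\chi(x)\,\mathbb S\,\partial_x$ shifts $\delta\log(g_{\tau\tau}/g_{\theta\theta})$ by $2x\chi\mathbb S$, and so can set it to zero. Both vector fields are smooth on $\mathcal M$ and vanish on $\Gamma$. The perturbation is then the linearisation of \eqref{ansatz} with
\begin{equation}\label{curve}
\varphi=\frac{e^{\varepsilon p(x)\mathbb S}}{x}\,,\qquad\mathcal N=e^{\varepsilon\nu(x)\mathbb S}\,,\qquad V_A=\varepsilon\,b(x)\nabla_A\mathbb S\,.
\end{equation}
Define
\[
t_0=2-\frac6{x^2}\,,\qquad t_1=\left(\frac4x-2x\right)Lb+\left(\frac{12}x-8x\right)p'\,.
\]
The linearised equations are
\begin{equation}\label{lin}
\begin{gathered}
2t_0\,\nu+\left(4L-\frac{12}{x^2}\right)p=t_1\,,\qquad\left(x-\frac2x\right)\nu+\Delta\left(2p'+\frac{2p}x+b\right)=0\,,\\
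\nu=\Delta b'+\frac{2b}x-2p\,.
\end{gathered}
\end{equation}
The first two follow from varying $\mathcal N$ and $V^A$ in \eqref{red}. The third is the trace-free angular Einstein equation, which reads $H_0=H_2$ in the gauge of Regge and Wheeler \cite{RW}. The other Einstein equations follow from the Bianchi identity.

In terms of $q\equiv2p+(x-2/x)\,b$, the system becomes
\begin{equation}\label{sys}
\nu=\Delta\left(Mq-\frac bx\right)\,,\qquad\Delta q'=b-\frac qx\,,\qquad b'=Mq-\frac bx-xq'\,.
\end{equation}
Hence $\Delta q''+4xq'=Mq$. Up to normalisation, the only solution that is bounded at the horizon is
\begin{equation}
q=P_l'(x)\,.
\end{equation}
From \eqref{Kg}, this mode changes the mean curvature by
\begin{equation}\label{dK}
\delta K_g=\frac{x\,\mathcal D}{2\sqrt\Delta}\,\mathbb S\,,\qquad\mathcal D=M\Delta\,(2b+xq)+(x^2-2)\,b-xq\,.
\end{equation}
The condition $\mathcal D(x_0)=0$ agrees with the scalar boundary condition of \cite{AGM} at zero frequency.

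\textbf{Location of the zero modes.} Set $\zeta=M\Delta$ and $w=xq'/q$. Then
\begin{equation}\label{bracket}
\mathcal D=\frac qx\Big[(2\zeta+\Delta-1)(1+\Delta w)-(1-\zeta)(1+\Delta)\Big]\,,\qquad w=\sum_i\frac{x^2}{x^2-\xi_i^2}\,,
\end{equation}
where $\xi_i\in(-1,1)$ are the $l-1$ zeros of $P_l'$. It follows that $1\leq w\leq w(1)=M/4$ and that $\Delta w$ increases with $x$. By the interlacing of zeros, $w$ also increases with $l$.

The bracket in \eqref{bracket} is negative for $2\zeta+\Delta\leq1$ and positive for $\zeta\geq1$. For $2\zeta+\Delta>1$ it has positive $x$-derivative and increases with $l$. So $\mathcal D$ has exactly one zero $x_l>1$, it satisfies $\mathcal D'(x_l)>0$, and $x_l$ strictly decreases with $l$.

For $l=2$ we have $w=1$, which gives $\Delta=2/13$ and $K_2=9/\sqrt{26}$. For general $l$, let $\eta=xq/b=(1+\Delta)/(1+\Delta w)$, so that $(1+\zeta/4)^{-1}<\eta\leq1$. The condition $\mathcal D=0$ reads $\zeta=(1-\Delta+\eta)/(2+\eta)$. At $x=x_l$ we therefore have
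\begin{equation}\label{box}
\zeta<\frac23\,,\qquad\frac67<\eta\leq1\,,\qquad\frac{13}{15}\leq\frac1{x^2}<1\,.
\end{equation}
In particular $\Delta(x_l)<2/(3M)$, so $K_l$ increases to infinity. Note also that $q$, $b$ and $p$ are positive at $x_l$.

\textbf{The spherical sector.} By Birkhoff's theorem, an $l=0$ perturbation is a variation of $\mu$ and of the boundary radius $r$. At $\mu=0$,
\[
\delta\log\tb=\left(1-\frac1{2rf}\right)\delta\mu-\frac{\delta r}{rf}\,,\qquad r^2f^{3/2}\,\delta K=\tfrac12\delta\mu+(2-r^2)\,\delta r\,.
\]
The determinant is proportional to $4r-2r^3-1$, which is positive for $13/15\leq r^2\leq1$. So there is no $l=0$ zero mode, and the spherical cosmic patch depends smoothly on $(\tb,K)$.

We conclude that at $x_0=x_l$, with $l$ even, the $\mathcal G$-invariant zero modes form a one-dimensional space, modulo diffeomorphisms that fix $\Gamma$.

\subsection{The cubic coupling}\label{sec:cubic}

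We expand \eqref{red} along the curve \eqref{curve} to third order in $\varepsilon$. Integration by parts and the Bochner formula give
\[
\langle\mathbb S\,|\nabla\mathbb S|^2\rangle=\tfrac12L\,\langle\mathbb S^3\rangle\,,\qquad\big\langle\mathbb S\left((\nabla^2\mathbb S)^2-|\nabla\nabla\mathbb S|^2\right)\big\rangle=\left(\tfrac34L^2+\tfrac12L\right)\langle\mathbb S^3\rangle\,.
\]
The coefficient of $\varepsilon^3$ in $\mathcal A$ is then $c_l\langle\mathbb S^3\rangle$, where
\begin{equation}\label{cl}
c_l=\int_1^{x_l}F\,dx+\tfrac83\,p(1)^3+\frac{6(2x_l^2-3)}{x_l^3}\,p(x_l)^3\,.
\end{equation}
With $s_\pm=2p\pm\nu$, the integrand is
\begin{align}
x^2F&=\tfrac13s_+^3-\frac{(4p+\nu)^3}{x^2}+Ls_+(3p^2+2p\nu)+\tfrac16t_0s_-^3+\tfrac12t_1s_-^2-2L\Delta\,bp\,(Lb+3p')\nonumber\\
&\quad+s_-\left[\left(4x-\frac6x\right)Lbp+\Delta\left(\left(\tfrac34L^2+\tfrac12L\right)b^2+4Lbp'+6p'^2\right)\right]\,.\label{F}
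\end{align}
On solutions of \eqref{sys}, $F$ equals $-\frac12LM\Delta q^3$ plus a total derivative. The identity is displayed in appendix \ref{app:cubic}. It gives
\begin{equation}\label{closed}
c_l=b(x_l)^3\left(\zeta^2Z_2+\zeta Z_1+Z_0\right)-\tfrac12LM\int_1^{x_l}(x^2-1)\,P_l'(x)^3\,dx\,,
\end{equation}
where $\zeta$, $\eta$ and $v\equiv1/x^2$ are evaluated at $x_l$, and
\begin{align*}
Z_2&=\tfrac14v\,(2\eta^2-1)\,,\\
Z_1&=\left(v^2-\tfrac34\right)+\eta\left(\tfrac32v^2+\tfrac12v-1\right)+\eta^2\left(\tfrac34v^2+\tfrac12v\right)+\tfrac12\eta^3v^2\,,\\
Z_0&=\left(\tfrac23v^2-3v+\tfrac{11}4-\tfrac5{6v}\right)+\eta\left(v^2-\tfrac{15}4v+\tfrac32\right)+\eta^2\left(\tfrac54v^2-\tfrac72v+1\right)+\eta^3\left(-\tfrac14v^3+\tfrac56v^2-v\right)\,.
\end{align*}

\textbf{Sign of the coupling.} We bound each term using \eqref{box}.
\begin{itemize}
\item $\zeta^2Z_2<\frac19<\frac1{30}(1+\eta)^2$.
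\item $Z_1$ increases with $v$ and equals $\frac14(1+\eta)^2(1+2\eta)$ at $v=1$. Hence $\zeta Z_1<\frac12(1+\eta)^2$.
\item The four coefficients in $Z_0$ decrease with $v$ on $[\frac{13}{15},1]$. At $v=\frac{13}{15}$ they lie below $-0.31$, $-0.99$, $-1.09$ and $-0.40$ respectively. Hence $Z_0<-\frac3{10}(1+\eta)^3<-\frac{39}{70}(1+\eta)^2$.
\end{itemize}
Since $\frac1{30}+\frac12<\frac{39}{70}$, the first term in \eqref{closed} is negative, and so is the second. Therefore
\begin{equation}\label{cneg}
c_l<0\qquad\text{for all }l\geq2\,.
\end{equation}
Finally, $\langle\mathbb S^3\rangle=4\pi\left(\begin{smallmatrix}l&l&l\\0&0&0\end{smallmatrix}\right)^2$ is positive for even $l$. The cubic coupling is thus non-zero for every even $l\geq2$.

\subsection{The non-linear solutions}

Fix an even $l\geq2$. Let $g_*$ be the pure de Sitter patch at $x_0=x_l$, on $\mathcal M=D^2\times S^2$, and let $p_*=p(x_l)$.

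\textbf{Gauge fixing.} Let $\mathsf B(g)=-\mathrm{div}_{g_*}g+\frac12d\,\mathrm{tr}_{g_*}g$, and let $\delta_g^*$ be the symmetrised covariant derivative. Consider the map
\begin{equation}\label{map}
g\;\longmapsto\;\Big(\mathrm{Ric}_g-3g+\delta_g^*\mathsf B(g)\,,\;\;\mathsf B(g)|_\Gamma\,,\;\;[g|_\Gamma]\,,\;\;K_g\Big)
\end{equation}
between H\"older spaces. We use three results of Anderson \cite[sections 2 and 3]{Anderson}, which hold near the Einstein metric $g_*$.
\begin{itemize}
\item The map is smooth. Its linearisation is an elliptic boundary value problem of Fredholm index zero.
\item If the first two entries vanish, then $g$ is Einstein and $\mathsf B(g)=0$ everywhere. The linearised statement also holds.
\item The gauge $\mathsf B(g)=0$ is reached by a unique diffeomorphism near the identity that fixes $\Gamma$ pointwise. Again the linearised statement also holds.
\end{itemize}
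The index remains zero on $\mathcal G$-invariant tensors. Indeed, let $h$ lie in the kernel, and integrate the first entry of the linearised map against $h-\frac12(\mathrm{tr}\,h)g_*$. By the symmetry of the second variation of the action, the result depends only on the three boundary entries. So $h$ defines a non-zero functional that annihilates the range. This is an equivariant injection of the kernel into the dual of the cokernel, and it is an isomorphism because their dimensions agree.

\textbf{Reduction to one amplitude.} We add one unknown $\rho\in\mathbb R$ and one equation. We seek a $\mathcal G$-invariant metric for which the first two entries of \eqref{map} vanish, the conformal class is that of \eqref{data}, and
\begin{equation}\label{ext}
K_g=K+\rho\,\mathbb S\,,\qquad\langle\omega\,\mathbb S\rangle=\varepsilon\,p_*\langle\mathbb S^2\rangle\,.
\end{equation}
The linearisation in $(g,\rho)$ at $(g_*,0)$ still has index zero, and it is injective. To see this, note that by section \ref{sec:modes} an element of its kernel is gauge equivalent to a multiple of the $l$-th mode. That mode has $\delta K_g=0$, so $\rho=0$, and the second condition in \eqref{ext} then removes it.

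The implicit function theorem now gives a locally unique family of Einstein metrics $g(\varepsilon;\tb,K)$, depending smoothly on its parameters. The metrics are smooth by elliptic regularity. By uniqueness, $g(0;\tb,K)$ is the spherical cosmic patch and has $\rho=0$.

Let $\mathcal A(\varepsilon;\tb,K)$ be the value of $\mathcal A$ on this family. By \eqref{var},
\begin{equation}\label{dA}
\partial_\varepsilon\mathcal A=\frac{2\rho}\pi\int_\Gamma\mathbb S\,\partial_\varepsilon\omega\,.
\end{equation}
The integral is non-zero near $g_*$. The saddles in the family, which have $\rho=0$, are therefore exactly the critical points of $\mathcal A$ in $\varepsilon$. We may write
\begin{equation}\label{landau}
\mathcal A=\mathcal A_0(\tb,K)+\mathcal A_2(\tb,K)\,\varepsilon^2+\mathcal A_3(\varepsilon;\tb,K)\,\varepsilon^3\,,
\end{equation}
with smooth coefficients.

\textbf{The coefficients.} On the pure de Sitter line, $\partial_\varepsilon g|_{\varepsilon=0}$ is gauge equivalent to $p_*/p(x_0)$ times the mode of section \ref{sec:modes}. From \eqref{dK} and \eqref{dA},
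\[
\mathcal A_2=\frac{p_*^2\,\mathcal D(x_0)}{x_0^2\,p(x_0)}\,\langle\mathbb S^2\rangle\,.
\]
Since $\mathcal D'(x_l)>0$ and $dK/dx_0<0$, we have $\mathcal A_2=a_l\,(K_l-K)+\mathcal O((K-K_l)^2)$ with $a_l>0$.

At $K=K_l$ the mode lies in the kernel of the Hessian of $\mathcal A$. The cubic term is then the same along every curve of metrics with this tangent and the prescribed conformal class, because second-order corrections to the curve enter only through the Hessian. It is also unchanged by diffeomorphisms. We may therefore evaluate it on \eqref{curve}, which gives $\mathcal A_3=c_l\langle\mathbb S^3\rangle\neq0$ at $g_*$.

\subsection{Thermodynamics of the new branch}

Since $\mathcal A_3\neq0$, the function \eqref{landau} has exactly one further critical point near $\varepsilon=0$. It satisfies
\begin{equation}\label{branch}
\varepsilon=-\frac{2\mathcal A_2}{3c_l\langle\mathbb S^3\rangle}\,(1+\ldots)\,,\qquad I_E-I_E^{(\text{cosmic})}=-\frac{\mathcal A_2^3}{54\,G_N\,c_l^2\langle\mathbb S^3\rangle^2}\,(1+\ldots)\,.
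\end{equation}
The dots denote smooth functions of $(\tb,K)$ that vanish at the bifurcation point. When $\mathcal A_2\neq0$, the Weyl factor has a non-zero $l$-th multipole, so the saddle is not spherically symmetric.

On the pure de Sitter line, \eqref{branch} gives \eqref{main} with
\[
\gamma_l=\frac{a_l^3}{54\,G_N\,c_l^2\langle\mathbb S^3\rangle^2}>0\,.
\]
The second $\tb$-derivative of the action difference in \eqref{branch} vanishes at the bifurcation point. The specific heat of the new saddle therefore tends to the value \eqref{pure}, which is positive.

\emph{For each even $l\geq2$ there is thus an interval $K_l-\delta_l<K<K_l$ on which a non-spherical saddle of positive specific heat has lower action than the pure de Sitter patch.} By \eqref{branch}, it also has lower action than the spherical cosmic patch on an open region of the $(\tb,K)$ plane containing this interval.

\begin{center}$*\quad*\quad*$\end{center}

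For $K\geq0$, the static phase diagram is unaffected by time dependence within spherical symmetry, but in $D=4$ it is modified once spherical symmetry is relaxed. By the criterion of \cite{AGM}, the pure de Sitter patch is at best metastable on a sequence of intervals that extends to the stretched horizon limit.

We have not bounded the widths $\delta_l$ from below, identified the saddle of least action, or treated non-static saddles with $K<0$. Our results concern classical solutions and their actions. Which saddles lie on the integration contour is a separate question, and a delicate one in view of the Euclidean negative modes \cite{LSW} and the Lorentzian ill-posedness \cite{LRSW} found for flat cavities with these boundary conditions.

\appendix

\section{Monotonicity of the conformal period}\label{app:period}

In this appendix we prove \eqref{mono}. We use the following criterion of Schaaf \cite{Schaaf}. Let $W(\mathsf q)$ be a smooth potential whose only critical point on the range of an orbit is a non-degenerate minimum. Suppose that on this range
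\begin{equation}\label{schaaf}
W''>0\;\Rightarrow\;5W'''^2>3W''W''''\,,\qquad\qquad W''=0\;\Rightarrow\;W'W'''<0\,.
\end{equation}
Then the period $\oint d\mathsf q/\sqrt{E-W}$ has positive derivative with respect to $E$.

The second condition holds if $W'''>0$ wherever $W''\geq0$, since any zero of $W''$ then lies to the left of the minimum. In the cases below, the condition on critical points follows from \eqref{concave}.

Regard $T$ as a function of the three coefficients $m\geq0$, $a>0$ and $C^2>0$ in $U$. Let
\[
T_m=m\,\partial_mT\,,\qquad T_a=a\,\partial_aT\,,\qquad T_C=C^2\partial_{C^2}T\,,\qquad T_s=T_m+T_a+T_C\,.
\]

\textbf{Proof that $T_C<0$.} Set $\mathsf q=r^n$ and $\epsilon=1/n\leq\frac12$. Then $nT$ is the period in the potential $W=-\mathsf q^2+m\,\mathsf q^{1+\epsilon}+a\,\mathsf q^{2+2\epsilon}$ at $E=-C^2$.

Write $W''=-2+X_1+X_2$, where $X_1$ and $X_2$ are the terms proportional to $m$ and $a$. On the orbit $m/r^{n-1}<1$, so $X_1<\epsilon(1+\epsilon)$. Wherever $W''\geq0$, it follows that
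\begin{align*}
\mathsf q\,W'''&=2\epsilon W''+4\epsilon-(1+\epsilon)X_1\geq\epsilon\left(2W''+\tfrac74\right)\,,\\
\mathsf q^2W''''&=(1-\epsilon)(2-\epsilon)X_1-2\epsilon(1-2\epsilon)X_2\leq\epsilon(1-\epsilon)(3\epsilon^2+7\epsilon-2)<9\epsilon^2\,.
\end{align*}
Since $5(2W''+\frac74)^2\geq70\,W''$, the conditions \eqref{schaaf} hold.

\textbf{Proof that $T_a<0$.} Set $\mathsf q=1/r$. Then $T$ is the period in the potential $W=-\mathsf q^2+m\,\mathsf q^d+C^2\mathsf q^{2d}$ at $E=-a$. Here $W'''>0$ and $W''''\geq0$. Write $W''=-2+X_1+X_2$, with $X_1$ and $X_2$ now proportional to $m$ and $C^2$. Then
\[
\mathsf q^2\left[5W'''^2-3(W''+2)W''''\right]=(d-2)(2d-1)X_1^2+(5d^2-15d+4)X_1X_2+(2d-2)(4d-1)X_2^2\,.
\]
This is positive for $d\geq3$, so \eqref{schaaf} holds.

\textbf{Proof that $T_s<0$ when $\lambda\equiv m/(2\sqrt a\,C)<2$.} Set $e^{\mathsf q}=\sqrt a\,z/C$, so that
\[
1-U=2\sqrt a\,C\,r^{1-n}(\cosh\mathsf q+\lambda)\,.
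\]
Write $U=1-e^{W-E}$ with $\min W=0$. Scaling up all three coefficients lowers $E$ and leaves $W$ fixed. We have $W''=(1+\lambda\cosh\mathsf q)/(\cosh\mathsf q+\lambda)^2>0$.

Let $\psi=-\log W''$. The first condition in \eqref{schaaf} is equivalent to $\psi''+\frac23\psi'^2>0$. The ratio $\varrho=\lambda(\cosh\mathsf q+\lambda)/(1+\lambda\cosh\mathsf q)$ is at most $\max(1,\lambda)<2$, and
\begin{align*}
(\cosh\mathsf q+\lambda)^2\left(\psi''+\tfrac23\psi'^2\right)&=(2-\varrho)\cosh\mathsf q\,(\cosh\mathsf q+\lambda)+\tfrac13(2-8\varrho+5\varrho^2)\sinh^2\mathsf q\\
&>\tfrac13(8-11\varrho+5\varrho^2)\sinh^2\mathsf q\;\geq\;0\,.
\end{align*}
Hence $\mathcal T(E)=\oint d\mathsf q/\sqrt{E-W}$ is increasing.

To pass from $\mathcal T$ to $T$, we use Abel inversion to write
\[
\frac1{\sqrt{1-e^{-t}}}=\frac1{\sqrt t}+\int_0^t\frac{\mathsf k(t')\,dt'}{\sqrt{t-t'}}\,,\qquad\mathsf k(t)=\frac1\pi\frac{d}{dt}\int_0^1\sqrt{\frac{ts}{1-e^{-ts}}}\,\frac{ds}{\sqrt{s(1-s)}}>0\,.
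\]
Then $(n+1)\,T=\mathcal T(E)+\int_0^E\mathsf k(t)\,\mathcal T(E-t)\,dt$, which has positive $E$-derivative. Thus $T_s<0$.

\textbf{Combining the three.} The period is invariant under a rescaling of $r$, which gives $2T_a=(n-1)T_m+2nT_C$. Let $\vartheta=2kC/m$, with $\vartheta=0$ if $m=0$. Since $\mu\geq0$, we have $0\leq\vartheta\leq1$. At fixed $\mu$ and $k$,
\[
C\,\partial_CT=\vartheta\,T_m+2T_C=\frac{2\vartheta}{d}\,T_s+2(1-\vartheta)\,T_C=\frac{2\vartheta}{n-1}\,T_a+2\left(1-\frac{n\vartheta}{n-1}\right)T_C\,.
\]
If $\lambda<2$, the expression containing $T_s$ is negative. If $\lambda\geq2$, then $\vartheta\lambda=k/\sqrt a<1$ implies $\vartheta<\frac12\leq\frac{n-1}n$, and the expression containing $T_a$ is negative. This proves \eqref{mono}.

\section{Details of the cubic action}\label{app:cubic}

In this appendix we derive \eqref{closed}. We write $r=1/x$, and we abbreviate the cubic form $A_3b^3+A_2b^2q+A_1bq^2+A_0q^3$ as $(A_3;A_2;A_1;A_0)$. In \eqref{F} we substitute
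\[
p=\tfrac12\left[q-(x-2r)b\right]\,,\qquad\nu=\Delta(Mq-rb)\,,\qquad p'=\tfrac12\left[(1-4r^2)b-rq-M(x-2r)q\right]\,.
\]
This gives $F=\sum_jM^jF_j$, with
\begin{align*}
F_3&=\Delta^2\left(0\,;\;-\tfrac34r^2\,;\;0\,;\;\tfrac12\right)\,,\\
F_2&=\Delta\left(r-\tfrac54r^3\,;\;-\tfrac54-\tfrac34r^2+3r^4\,;\;-x+\tfrac12r+3r^3\,;\;\tfrac12+\tfrac34r^2\right)\,,\\
F_1&=\big(2x-\tfrac74r-\tfrac{13}2r^3+7r^5\,;\;3x^2-\tfrac{113}4+\tfrac{161}2r^2-106r^4+54r^6\,;\\
&\qquad-8x+\tfrac{85}2r-\tfrac{337}4r^3+54r^5\,;\;3-\tfrac{59}4r^2+\tfrac{27}2r^4\big)\,,\\
F_0&=\big(-\tfrac83x+46r-\tfrac{373}2r^3+\tfrac{886}3r^5-162r^7\,;\;13-\tfrac{231}2r^2+291r^4-216r^6\,;\\
&\qquad-14r+83r^3-\tfrac{189}2r^5\,;\;\tfrac{17}3r^2-\tfrac{27}2r^4\big)\,.
\end{align*}
By \eqref{sys}, the $x$-derivative of the form $(A_3;A_2;A_1;A_0)$ has the coefficients
\begin{align*}
b^3:&\quad A_3'+\left[A_2-3(2x-r)A_3\right]/\Delta\,,\\
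b^2q:&\quad A_2'+\left[3A_3-(4x-r)A_2+2A_1\right]/\Delta+3MA_3\,,\\
bq^2:&\quad A_1'+\left[2A_2-(2x+r)A_1+3A_0\right]/\Delta+2MA_2\,,\\
q^3:&\quad A_0'+\left[A_1-3rA_0\right]/\Delta+MA_1\,.
\end{align*}
Define $G=M^2G_2+MG_1+G_0$, with
\begin{align*}
G_2&=\Delta^2\left(-\tfrac14r^2\,;\;0\,;\;\tfrac12\,;\;0\right)\,,\\
G_1&=\Delta\left(-\tfrac34+r^4\,;\;-x+\tfrac12r+\tfrac32r^3\,;\;\tfrac12+\tfrac34r^2\,;\;\tfrac12r\right)\,,\\
G_0&=\big(\tfrac23x^2-\tfrac{17}2+\tfrac{57}2r^2-\tfrac{115}3r^4+18r^6\,;\;-3x+21r-44r^3+27r^5\,;\\
&\qquad x^2+1-\tfrac{29}2r^2+\tfrac{27}2r^4\,;\;-x-\tfrac23r+2r^3\big)\,.
\end{align*}
Comparing coefficients at each order in $M$ shows that
\begin{equation}
F=G'-\tfrac12M(M+2)\,\Delta\,q^3\,.
\end{equation}
At the horizon $b=q=p$ and $G=\frac83p^3$, which cancels the horizon term in \eqref{cl}. At the boundary,
\[
G_0+6(2r-3r^3)\,p^3=\left(-\tfrac56x^2+\tfrac{11}4-3r^2+\tfrac23r^4\,;\;\tfrac32x-\tfrac{15}4r+r^3\,;\;x^2-\tfrac72+\tfrac54r^2\,;\;-x+\tfrac56r-\tfrac14r^3\right)\,.
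\]
Setting $q=\eta\,rb$ and $M\Delta=\zeta$ yields \eqref{closed}.

\end{document}
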